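# A sharp quadratic bound for the Bartnik mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a two-sphere with nonnegative Gauss curvature and nonnegative mean curvature we prove $m_B\le m_{BY}-m_{BY}^2/(2h_0)$. Here $m_B$ and $m_{BY}$ are the Bartnik and Brown–York masses, and $8\pi h_0$ is the Euclidean total mean curvature. Equality holds for all strictly convex Euclidean surfaces and for round spheres in positive-mass Schwarzschild manifolds. We deduce the Miao–Piubello estimate with explicit constants, and improve its error from linear to quadratic in the curvature pinching, which is the optimal order. We also show that a bound of this type holds for all nonnegative mean curvatures exactly when $\lambda_1(-\Delta+K)\ge0$.

## 1. Introduction

Let $\gamma$ be a smooth metric on $\Sigma=S^2$ with Gauss curvature $K$, and let $H$ be a smooth function. The Bartnik mass $m_B(\gamma,H)$ [B1] is the infimum of the ADM masses of asymptotically flat 3-manifolds with scalar curvature $R\ge0$ whose boundary is outer-minimizing and has metric $\gamma$ and mean curvature $H$. The extensions constructed below also contain no closed minimal surfaces, so our upper bounds hold for that version of the definition too.

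Write
$$r=\sqrt{\frac{|\Sigma|_\gamma}{4\pi}},\qquad h=\frac1{8\pi}\int_\Sigma H,\qquad L=-\Delta+K,$$
and let $\lambda_1$ be the first eigenvalue of $L$.

If $K>0$, put $\kappa=\max K/\min K$. In this case $\gamma$ embeds isometrically in $\mathbb R^3$ as a smooth convex surface [N, P], with mean curvature $H_0$, and we set
$$h_0=\frac1{8\pi}\int_\Sigma H_0 .$$
This is half the mean width of the surface. If only $K\ge0$, then $\gamma$ is still realized by a convex surface, unique up to congruence [A, P], and we define $h_0$ as half its mean width. Minkowski's inequality gives $h_0\ge r$. The Brown–York mass is $m_{BY}=h_0-h$.

### Previous results

The best bounds I know in terms of $\gamma$ and $h$ are the following.

* **Shi–Tam [ST].** If $K>0$ and $H>0$, then $m_B\le h_0-h$.
* **Miao [M2].** If $\gamma$ is round and $H>0$, then $m_B\le (r^2-h^2)/(2r)$.
* **Miao–Piubello [MP, Theorem 1.1].** If $K\ge0$ and $H>0$, then
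$$m_B\le \frac r2\left[(1+\zeta x)^2-x^2\right],\qquad x=\frac hr, \tag{1}$$
for a scale-invariant constant $\zeta=\zeta(\gamma)$. If $K>0$, then $\zeta\le C(\kappa)$, and $\zeta\le C(\kappa-1)$ for $\kappa$ near $1$. These constants are not explicit.
* **Chau–Han [CH].** If $\lambda_1\ge0$ and $H>0$, or if $\lambda_1>0$ and $H\ge0$, then $m_B\le r/2$. This extends results of [MS, CM, MX, MP].

Other estimates use more information about $H$. See [LS, CCMM, CM] for constant $H$, and [LM] for a weighted estimate based on embeddings in Schwarzschild manifolds.

### New results

**Theorem 1.** *Suppose $K\ge0$, $H\ge0$ and $H\not\equiv0$. Then*
$$m_B(\gamma,H)\le\frac{h_0^2-h^2}{2h_0}=m_{BY}-\frac{m_{BY}^2}{2h_0}. \tag{2}$$
*If $K>0$ and $H>0$, the inequality is strict unless $H=H_0$, or $\gamma$ is round and $H$ is constant. Equality holds in the first case, and in the second when $H\le 2/r$.*

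Thus (2) is strictly better than the Shi–Tam bound whenever $m_{BY}\neq0$, and it reduces to Miao's bound for round metrics. Proposition 6 gives a version in all dimensions.

**Theorem 2.** *(a) Suppose $\lambda_1\ge0$. Write $\gamma=e^{2w}\gamma_o$ with $\gamma_o$ a unit round metric. Choose $\phi>0$ with $L\phi\ge0$ and $\max\phi=1$, for example the first eigenfunction, and put $\rho=\max e^{w}/\min\phi^2$. Then for all $H\ge0$ with $H\not\equiv0$,*
$$m_B(\gamma,H)\le\min\left\{\frac r2,\ \frac{\rho^2-h^2}{2\rho}\right\}. \tag{3}$$
*If $K\ge0$, one may instead take $\rho=h_0$. If $K>0$, this is the smallest possible $\rho$.*

*(b) Suppose $\lambda_1<0$. Then every value $h>0$ is attained by some $H\ge0$ for which no extension with $R\ge0$ has outer-minimizing boundary.*

**Theorem 3.** *Under the hypotheses of Theorem 2(a), inequality (1) holds with*
$$\zeta=\sqrt{1-r/\rho}<1 .$$
*If $K>0$ and $\rho=h_0$, then $\zeta\le(\kappa-1)/4$ for every $\kappa$, and moreover*
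$$m_B\le\frac r2\left[1-x^2+\frac{(\kappa-1)^2}{16}(1+x^2)\right]. \tag{4}$$
*The exponent $2$ of $\kappa-1$ is optimal.*

Theorem 3 contains every assertion of [MP, Theorem 1.1], with explicit constants and weaker hypotheses. Our $\zeta$ differs from the constant constructed in [MP], and I do not claim that (3) is the smaller bound for all data. Section 6 shows that their constant can be arbitrarily large and can be of first order in $\kappa-1$. It also gives metrics for which (3) is strictly smaller for all $0<h\le h_0$.

**Method.** We use Bartnik's quasi-spherical equation [B2, ST] along the Euclidean flow with speed $H_0/2K$. Eichmair, Miao and Wang [EMW] used this flow to extend the Shi–Tam theorem, which rests on the monotonicity of $h_0-h$. The new observation is that, for this particular speed, $h_0-h^2/h_0$ is also monotone. The use of Cauchy–Schwarz to get a differential inequality for $h^2$ comes from [SWWZ, MP]. The conformal paths and the area-preserving gauge in Section 4 come from [MS].

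## 2. Collars

In this section $\Sigma$ is a sphere of dimension $n-1\ge2$, $K$ is half its scalar curvature, and $L=-\Delta+K$. For a metric $g=N^2dt^2+\gamma_t$ put
$$k=\tfrac12\partial_t\gamma_t,\qquad \tau=\operatorname{tr}k,\qquad \sigma=\tfrac12(\tau^2-|k|^2).$$
Operators, norms and integrals on a leaf refer to $\gamma_t$. The leaves have mean curvature $H=\tau/N$, and their volume form has logarithmic derivative $\tau$. The variation formula for $H$ and the Gauss equation give
$$\tfrac12NR=LN-\partial_tH-\frac{\tau^2+|k|^2}{2N}. \tag{5}$$

A *collar* from $(\gamma,H)$ to $(\gamma',H')$ is such a metric on $[0,T]\times\Sigma$ that induces these data at its two ends, has $R>0$, and has leaves of positive mean curvature for $t>0$.

Let $m_*(\gamma,H)$ be the infimum of the masses of asymptotically flat metrics $N^2dt^2+\gamma_t$ on $[0,\infty)\times\Sigma$ such that:

* the data at $t=0$ are $(\gamma,H)$;
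* $R\ge0$ everywhere, and $R>0$ at $t=0$;
* the leaves have positive mean curvature for $t>0$.

The boundary of such a manifold is outer-minimizing, by the divergence theorem. If $H\not\equiv0$, the maximum principle excludes closed minimal hypersurfaces. Hence $m_B\le m_*$.

**Lemma 4 (gluing).** *If there is a collar from $(\gamma,H)$ to $(\gamma',H')$, then $m_*(\gamma,H)\le m_*(\gamma',H')$.*

*Proof.* Attach a competitor for $m_*(\gamma',H')$ to the collar at $t=T$. The pair $U(t)=(\gamma_t,H_t)$ is continuous and is smooth on each side of $T$. Let $\dot U_\pm$ be its one-sided derivatives at $T$.

Choose a cutoff $\chi(t)$ equal to $1$ near $T$ and compactly supported in an open interval on which $R>0$ and $H_t>0$. With $j_\eta$ a nonnegative mollifier in $t$, set
$$U_\eta=U+\chi\,(j_\eta*U-U).$$
This pair is smooth. On the support of $\chi$, define the new lapse by $N_\eta=\tau_\eta/H_\eta$. The metric is unchanged elsewhere. It therefore suffices to show that, for small $\eta$, both $\tau_\eta$ and the right side of (5) are positive on this support.

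Suppose this fails at times $t_i$ for a sequence $\eta_i\to0$. Since $U_\eta\to U$ smoothly away from $T$, we have $t_i\to T$. Along a subsequence, for some $a\in[0,1]$,
$$U_{\eta_i}(t_i)\to(\gamma',H'),\qquad \partial_tU_{\eta_i}(t_i)\to(1-a)\dot U_-+a\dot U_+\quad\text{in }C^\infty(\Sigma).$$

With $U=(\gamma',H')$ fixed, the quantities $k$, $\tau$, $N=\tau/H'$ and $\partial_tH$ are linear in $\dot U$. The function $(\tau^2+|k|^2)/\tau$ is convex in $k$ on $\{\tau>0\}$. Hence the right side of (5) is concave in $\dot U$. Both it and $\tau$ are positive at $\dot U_\pm$, so both are positive on the segment between them. This is a contradiction. ∎

Now fix a smooth path $\gamma_t$, $t\in[0,T]$, with $\tau>0$, and a smooth function $\varepsilon(t)\ge0$. Consider the equation
$$\partial_tH=LN-(q+\varepsilon)H,\qquad N=\frac\tau H,\qquad q=\frac{\tau^2+|k|^2}{2\tau}. \tag{6}$$
By (5), a positive solution gives a metric with $R=2\varepsilon H/N$. It is a collar if $\varepsilon>0$. Since $\tau-q=\sigma/\tau$, every smooth weight $\phi>0$ on $[0,T]\times\Sigma$ satisfies
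$$\frac d{dt}\int\phi H=\int N\,L\phi+\int\left(\frac\sigma\tau-\varepsilon+\partial_t\log\phi\right)\phi H. \tag{7}$$

**Lemma 5 (existence).** *Given such a weight and an initial value $H>0$, put*
$$v=\frac{\phi H}\tau,\qquad B=q+\varepsilon+\partial_t\log\frac\tau\phi,\qquad Q=\sup|B|,\qquad P=\sup\left(-\frac{\phi L\phi}\tau\right)_+ .$$
*If $d:=e^{-2QT}\min v(0)^2-2PT$ is positive, then (6) has a unique smooth positive solution on $[0,T]$, and $v^2\ge d$. In particular, the solution exists whenever $L\phi\ge0$.*

*Proof.* Equation (6) is quasilinear and in divergence form, with principal part $\operatorname{div}(\tau H^{-2}\nabla H)$. By standard parabolic theory [LSU], it has a unique solution for as long as $H$ stays in a compact subset of $(0,\infty)$. We have
$$\partial_tv=\frac\phi\tau L\left(\frac\phi v\right)-Bv .$$
At a spatial minimum of $v$ we have $L(\phi/v)\ge (L\phi)/v$, so $\partial_tv^2\ge-2P-2Qv^2$ there. This gives $v^2\ge d$. At a spatial maximum we have $L(\phi/v)\le (L\phi)/v$, so $\partial_tv^2\le C+2Qv^2$ there. This bounds $v$ from above. ∎

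## 3. The main inequality

In dimension $n$, set $c_n=(n-1)|S^{n-1}|$, $h=c_n^{-1}\int H$ and $h_0=c_n^{-1}\int H_0$. We use two published results.

**(ST)** [ST, Theorem 2.1 and Lemma 4.2]. Let $\gamma_t$, $t\ge0$, be the metrics of the outer parallel hypersurfaces of a closed strictly convex hypersurface in $\mathbb R^n$. For any initial $H>0$, the solution of (6) with $\varepsilon=0$ defines an asymptotically flat metric. Its mass is at most the initial value of $h_0-h$.

**(GU)** [G, U]; see also [EMW]. Start from a closed star-shaped hypersurface in $\mathbb R^n$ with $H_0>0$ and $K>0$. The outward flow with normal speed $H_0/2K$ exists for all time and preserves these conditions. After rescaling, it converges smoothly to a round sphere.

**Proposition 6.** *Let $(\Sigma,\gamma)\subset\mathbb R^n$, $n\ge3$, be a closed star-shaped hypersurface with $H_0>0$ and $K>0$. For every $H>0$,*
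$$m_*(\gamma,H)\le\mathcal E:=\frac{h_0^2-h^2}{2h_0}.$$

*Proof.* Consider any Euclidean flow with normal speed $f>0$ along which $H_0>0$ and $K>0$. Then $k=fA_0$, where $A_0$ is the second fundamental form, so $\tau=fH_0$ and $\sigma=f^2K$. Lemma 5 with $\phi=1$ solves (6) along the whole flow. The Euclidean variation formula and (7) give
$$h_0'=\frac2{c_n}\int fK,\qquad h'=\frac1{c_n}\int fK\left(\frac{H_0}H+\frac H{H_0}\right)-\varepsilon h. \tag{8}$$

*Step 1: $m_*\le h_0-h$ for strictly convex hypersurfaces.* We only need to arrange $R>0$ on the boundary in (ST). Take $f=1$, and take $0\le\varepsilon(t)\le\varepsilon_0$ with $\varepsilon(0)>0$ and $\varepsilon=0$ for $t\ge1$. By (8), $h'\ge h_0'-\varepsilon_0h$. Hence
$$h(1)\ge e^{-\varepsilon_0}\big(h(0)+h_0(1)-h_0(0)\big).$$
By (ST) applied at $t=1$, the mass is at most $h_0(1)-h(1)$. Let $\varepsilon_0\to0$.

*Step 2: monotonicity.* Take $f=H_0/2K$ and a constant $\varepsilon>0$. By (8) and Cauchy–Schwarz,
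$$h_0'=h_0,\qquad h'=\frac1{2c_n}\int\left(\frac{H_0^2}H+H\right)-\varepsilon h\ \ge\ \frac{h_0^2}{2h}+\frac h2-\varepsilon h. \tag{9}$$
Thus $y=h^2/h_0$ satisfies $y'\ge h_0'-2\varepsilon y$. Integrating,
$$y(T)\ge e^{-2\varepsilon T}\big(y(0)+h_0(T)-h_0(0)\big)=e^{-2\varepsilon T}\big(h_0(T)-2\mathcal E\big),$$
where $\mathcal E$ is evaluated at $t=0$.

*Step 3: conclusion.* By (GU), the leaf at time $T$ is strictly convex when $T$ is large. Lemma 4 and Step 1 give
$$m_*(\gamma,H)\le h_0(T)-h(T)\le h_0(T)-e^{-\varepsilon T}\sqrt{h_0(T)^2-2\mathcal E h_0(T)} .$$
Let $\varepsilon\to0$, and then let $T\to\infty$. Since $h_0(T)=e^Th_0(0)\to\infty$, the right side tends to $\mathcal E$. ∎

From now on $n=3$. Proposition 6 proves (2) when $K>0$ and $H>0$.

### The equality statement in Theorem 1

Assume $K>0$ and $H>0$. Suppose some collar starting from $(\gamma,H)$ has $\mathcal E'(0)<0$. Then Lemma 4, together with Proposition 6 on a nearby leaf, shows that (2) is strict. We construct such a collar in two cases.

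*Case 1: $H/H_0$ is not constant.* Then the inequality in (9) is strict at $t=0$, by an amount independent of $\varepsilon$. So $\mathcal E'(0)<0$ for small $\varepsilon$.

*Case 2: $H=\xi H_0$ with a constant $\xi\ne1$, and $\gamma$ is not round.* Let $X$ be the embedding and $\nu$ its outward normal. For a small constant $c$, let $\gamma_t$ be the metric induced by $e^{ct}(X+t\nu/H_0)$. At $t=0$,
$$k=\frac{A_0}{H_0}+c\gamma,\qquad \tau=1+2c,\qquad \sigma=\frac K{H_0^2}+c+c^2 .$$
Solve (6) for a short time and put $I=\frac1{8\pi}\int K/H_0$. At $t=0$ we have $h_0'=2I+ch_0$ and, by (7),
$$h'=\frac{(1+2c)I}\xi+\frac{\xi\,\big(I+(c+c^2)h_0\big)}{1+2c}-\varepsilon h .$$
Therefore
$$2\mathcal E'(0)=(1+\xi^2)h_0'-2\xi h'=c\,(1-\xi^2)(h_0-4I)+O(c^2)+O(\varepsilon).$$
Here $h_0-4I=\frac1{8\pi}\int(H_0^2-4K)/H_0$ is positive, because the surface is not totally umbilic. Choose $c$ small with $c(1-\xi^2)<0$, and then choose $\varepsilon$ small. This gives $\mathcal E'(0)<0$.

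It remains to check the equality cases. If $H=H_0$, fill in any extension with the Euclidean convex body. The positive mass theorem with corners [M1] gives $m_B\ge0=\mathcal E$. If $\gamma$ is round and $H\le2/r$ is constant, then $\mathcal E$ is the Hawking mass and is nonnegative. By [HI], it is a lower bound for the mass of every extension with outer-minimizing boundary. ∎

## 4. Degenerate data and the spectral condition

Assume $\lambda_1\ge0$, and let $w$ and $\phi$ be as in Theorem 2(a). Put $\gamma^{(s)}=e^{2(1-s)w}\gamma_o$ for $s\in[0,1]$. With $\theta=1-s$, and derivatives taken with respect to $\gamma_o$,
$$\begin{aligned}e^{2\theta w}\,\frac{L_{\gamma^{(s)}}\phi^\theta}{\phi^\theta}&=1-\theta\Delta(w+\log\phi)-\theta^2|\nabla\log\phi|^2\\&\ge s+\theta e^{2w}\frac{L_\gamma\phi}\phi\ \ge\ s.\end{aligned} \tag{10}$$

We also use the *area gauge* of [MS]. Given a smooth path of metrics $\bar\gamma_s$, first rescale each one to have the area of $\bar\gamma_0$. Then solve $\Delta u_s=-\frac12\operatorname{tr}\partial_s\bar\gamma_s$ with $u_s$ of mean zero, and pull back by the flow of $\nabla u_s$. The resulting path starts at $\bar\gamma_0$ and has constant area form.

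**Lemma 7.** *Let $H\ge0$ and $H\not\equiv0$. For small $\eta>0$ there are constants $b_\eta\to1$ and functions $H^\eta>0$ such that*
$$m_*(\gamma,H)\le m_*(b_\eta\gamma^{(\eta)},H^\eta),\qquad \liminf_{\eta\to0}\int\phi H^\eta\ge\int\phi H,$$
*where each integral uses the corresponding metric.*

*Proof. Step 1: making the mean curvature positive.* Since $\lambda_1\ge0$, $H\ge0$ and $H\not\equiv0$, the first eigenvalue $\lambda$ of $L+H$ is positive. Let $\psi>0$ be its eigenfunction. For constants $a,\Lambda>0$ set
$$N=e^{\Lambda t}\psi,\qquad \gamma_t=e^{\psi(tH+at^2)}\gamma .$$
Then $H_t=e^{-\Lambda t}(H+2at)$. At $t=0$, equation (5) reads
$$\tfrac12NR=\lambda\psi-2a+H\left(\Lambda-\psi-\tfrac34\psi H\right).$$
Fix $a$ small and $\Lambda$ large so that this is positive. For small $\eta$, the interval $[0,\eta]$ is then a collar from $(\gamma,H)$ to data satisfying
$$\tilde\gamma=\gamma+O(\eta),\qquad \tilde H=H+O(\eta),\qquad \tilde H\ge a\eta .$$
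Here and below, $O(\eta)$ bounds on tensors hold in every $C^j(\Sigma)$, and constants are independent of $\eta$.

*Step 2: correcting the metric.* Join $\tilde\gamma$ to $\gamma^{(\eta)}$ by a straight segment and apply the area gauge. This gives a path $\hat\gamma_s$, $s\in[0,1]$, with constant area form. By Schauder estimates, $\hat\gamma_s-\gamma$ and $\partial_s\hat\gamma_s$ are $O(\eta)$. The endpoint $\hat\gamma_1$ is a constant multiple $1+O(\eta)$ of $\Phi^*\gamma^{(\eta)}$, where the diffeomorphism $\Phi$ is $O(\eta)$-close to the identity.

Put $T=\eta^{3/2}$ and $\gamma_t=e^t\hat\gamma_{t/T}$ for $t\in[0,T]$. Then
$$\tau=1,\qquad |k|^2\le C/\eta,\qquad L_{\gamma_t}\phi\ge-C\eta .$$
Apply Lemma 5 with $\varepsilon=1$, initial value $\tilde H$, and the time-independent weight $\phi$. We have
$$QT\le C\eta^{1/2},\qquad PT\le C\eta^{5/2},\qquad \min v(0)^2\ge\eta^2/C .$$
So for small $\eta$ the solution exists on $[0,T]$, and $N=\phi/v\le C/\eta$. By (7),
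$$\frac d{dt}\int\phi H_t\ge-C-\frac C\eta\int\phi H_t .$$
Hence $\int\phi H_T\ge e^{-C\sqrt\eta}\int\phi\tilde H-CT$.

Finally, pull back the terminal data by $\Phi^{-1}$, and note that $(\phi\circ\Phi)/\phi\to1$ uniformly. Two applications of Lemma 4 finish the proof. ∎

### End of the proof of Theorem 1

If $K\ge0$, take $\phi=1$. By (10), $b_\eta\gamma^{(\eta)}$ has positive Gauss curvature, so Proposition 6 applies to the data of Lemma 7. Inequality (2) follows once we know that $h_0(b_\eta\gamma^{(\eta)})\to h_0(\gamma)$.

The corresponding convex surfaces have bounded diameters, and their areas tend to $4\pi r^2>0$. By Blaschke's selection theorem, any sequence of them with $\eta\to0$ subconverges after translation. Intrinsic metrics converge when closed convex surfaces converge [A], so every limit realizes $\gamma$. Isometric closed convex surfaces are congruent [P], and mean width is continuous. This proves the convergence of $h_0$. ∎

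### Proof of Theorem 2

*(a)* Put $b=\max e^w$ and $h_\phi=\frac1{8\pi}\int\phi H$. We prove the stronger estimate
$$m_*(\gamma,H)\le\min\left\{\frac r2,\ \frac{b^2-h_\phi^2}{2b}\right\}. \tag{11}$$
It implies (3), because $b\le\rho$ and $h_\phi^2/b\ge h^2/\rho$.

First assume $H>0$. For a constant $c>\max w$, take $\gamma_t=e^{2ct}\gamma^{(t)}$ on $[0,1]$. Then $k=(c-w)\gamma_t$, so $\tau>0$ and $\sigma>0$. The weight $\phi^{1-t}$ is nondecreasing in $t$, and $L\phi^{1-t}\ge0$ by (10). For constant $\varepsilon>0$, Lemma 5 gives a collar ending at a round sphere of radius $e^c$. By (7), $h(1)\ge e^{-\varepsilon}h_\phi$. Apply Lemma 4 and Proposition 6, and let $\varepsilon\to0$ and $e^c\to b$. This gives the second bound in (11).

Next apply the area gauge to $\gamma^{(t)}$ to obtain $\hat\gamma_t$, and take $\gamma_t=e^{2ct}\hat\gamma_t$ with any $c>0$. Then $\tau=2c$. Lemma 5, with the pulled-back weights $\phi^{1-t}$, gives a collar ending at a round sphere of radius $e^cr$. Lemma 4 and Proposition 6 give $m_*\le e^cr/2$. Letting $c\to0$ gives the first bound.

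For general $H$, apply (11) to the data of Lemma 7, using the weight $\phi^{1-\eta}\ge\phi$. Then let $\eta\to0$.

If $K\ge0$, Theorem 1 allows $\rho=h_0$. If $K>0$, then $m_B(\gamma,H_0)=0$, so (3) forces $\rho\ge h_0$.

*(b)* Multiply the positive first eigenfunction by a logarithmic cutoff around a point. This gives a smooth $\psi\ge0$ that vanishes on a disc and satisfies $\int\psi L\psi<0$. Choose $H\ge0$ supported in this disc, with the prescribed integral.

In any extension with $R\ge0$, move the boundary into the extension with normal speed $\psi$. Since $\psi H=0$, the first variation of area vanishes. With $A$ the second fundamental form of the boundary, the second variation is
$$\int\psi L\psi-\frac12\int(R+|A|^2)\psi^2<0 .$$
So the boundary is not outer-minimizing. ∎

## 5. Curvature pinching

**Lemma 8.** *If $K>0$, then*
$$\frac{h_0^2}{r^2}\le\min\left\{\kappa,\ 1+\frac{(\kappa-1)^2}8\right\}.$$

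*Proof.* Let $p$ be the support function of the convex body, with the origin at its Steiner point. Then $p>0$, and $p$ has no spherical harmonics of degree one. Regard $F=1/K$ as a function of the unit normal, and write $\langle\cdot\rangle$ for the mean over the unit sphere. We use the classical relations [S]
$$h_0=\langle p\rangle,\qquad r^2=\langle F\rangle=\left\langle p^2-\tfrac12|\nabla p|^2\right\rangle,\qquad h_0\langle pF\rangle\le r^4 .$$
The last one is Minkowski's inequality $|\Sigma|^2\ge\frac32\operatorname{Vol}\cdot\int H_0$.

First, $r^4\ge h_0^2\min F\ge h_0^2r^2/\kappa$. So $h_0^2/r^2\le\kappa$.

Next put $D=h_0^2-r^2$. Harmonics of degree at least two have eigenvalue at least $6$, so
$$D=\left\langle\tfrac12|\nabla p|^2-(p-h_0)^2\right\rangle\ge2\left\langle(p-h_0)^2\right\rangle. \tag{12}$$
With $V=\langle(F-r^2)^2\rangle$, it follows that
$$\frac{r^2D}{h_0}\le h_0r^2-\langle pF\rangle=-\left\langle(p-h_0)(F-r^2)\right\rangle\le\sqrt{DV/2}.$$
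Thus $D/h_0^2\le V/(2r^4)$.

Write $\min F=ar^2$, so that $\max F=\kappa ar^2$. Averaging $(\max F-F)(F-\min F)\ge0$ gives
$$V\le r^4(\kappa a-1)(1-a)\le r^4\,\frac{(\kappa-1)^2}{4\kappa}.$$
Therefore $D/r^2\le\kappa D/h_0^2\le(\kappa-1)^2/8$. ∎

### Proof of Theorem 3

Put $\mu=\rho/r\ge1$, so that $\zeta^2=1-1/\mu$. Inequality (3) says
$$\frac{2m_B}r\le\min\left\{1,\ \mu-\frac{x^2}\mu\right\},$$
while the bracket in (1) equals $1+2\zeta x-x^2/\mu$. If $x\le2\zeta\mu$, this bracket is at least $1$. Otherwise $2\zeta x\ge4\zeta^2\mu\ge\mu-1$, and the bracket is at least $\mu-x^2/\mu$. This proves (1).

If $K>0$ and $\rho=h_0$, Lemma 8 gives
$$\zeta^2\le\mu-1\le\frac{(\kappa-1)^2}{16}.$$
This bounds $\zeta$. It also proves (4), because
$$\mu-\frac{x^2}\mu\le1-x^2+(\mu-1)(1+x^2). \tag{13}$$
The optimality of the exponent is proved in the next section. ∎

## 6. Sharpness and comparison on spheroids

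Consider the spheroid with semi-axes $1,1,1+\delta$, where $\delta>0$. It has $\kappa=(1+\delta)^4$. As $\delta\to0$, its support function is $p=1+\delta z^2+O(\delta^2)$. The function $z^2-\frac13$ is a harmonic of degree two with mean square $4/45$. So the identity in (12) gives
$$D=\tfrac8{45}\delta^2+O(\delta^3),\qquad r=1+\tfrac13\delta+O(\delta^2),\qquad \mu=\frac{h_0}r=1+\tfrac4{45}\delta^2+O(\delta^3).$$

**The exponent in (4) is optimal.** For $H=H_0$ we have $m_B=0$. Hence
$$\frac{2m_B}r-(1-x^2)=\frac D{r^2}=\frac{(\kappa-1)^2}{90}+O\big((\kappa-1)^3\big).$$

**Comparison with the constant of [MP].** Their constant is
$$\zeta_{MP}=\inf\int_0^1\sqrt{\frac{\alpha}{4\beta}}\,dt,\qquad \alpha=\tfrac12\max|k|^2,\qquad \beta=r^2\min K .$$
The infimum is over paths from $\gamma$ to a round metric that have constant area form and $K>0$ for $t>0$.

Along such a path, $\beta\le1$ by Gauss–Bonnet, and lengths change at logarithmic rate at most $\sqrt\alpha$. The equator starts with length $2\pi$ and bisects the area at all times. By the isoperimetric inequality on the round sphere, it ends with length at least $2\pi r$. Therefore
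$$\zeta_{MP}\ge\zeta_1:=\tfrac12\log r .$$

For long spheroids, $\zeta_{MP}\to\infty$. Once $r\ge e^2$, their bound (1) exceeds $r/2$ for every $H>0$, whereas (2) is still exact at $H=H_0$.

For small $\delta$ we have $\zeta_1=\delta/6+O(\delta^2)$, so their error is of first order in $\kappa-1$. In this case (3), with $\rho=h_0$, is strictly smaller than their bound (1) for all $0<h\le h_0$:

* For $0<x\le2\zeta_1$, their bracket exceeds $1$.
* For $2\zeta_1\le x\le\mu$, by (13) their bracket exceeds $\mu-x^2/\mu$ by at least $2\zeta_1x-(\mu-1)(1+x^2)$. This function is concave in $x$. Its endpoint values are $\delta^2/45+O(\delta^3)$ and $\delta/3+O(\delta^2)$, and both are positive.
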